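# A Short Proof of the Translations from Two-Variable Logic to Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedikt, Lenhardt and Worrell base their analysis of model checking for two-variable logic on three translations into automata. Two produce disjoint unions of small unambiguous Büchi automata, and the third produces deterministic parity automata. We derive all three from one lemma about paths in a graph. The polynomial bound for the successor-free fragment, previously taken from Weis's thesis, follows from two elementary inequalities. No outside result is used.

## 1. Introduction

An automata-based model checker is only as efficient as its translation from formulas to automata. For two-variable first-order logic, $\mathrm{FO}^2$, the obstacle is that a short formula can compare two positions in many respects at once. For example,
$$\exists y\,\Big(x<y\wedge\bigwedge_{1\le j\le r}\big(\psi_j(x)\leftrightarrow\psi_j(y)\big)\Big)$$
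appears to force an automaton to track $2^r$ combinations of truth values.

The central result of Benedikt, Lenhardt and Worrell [BLW13, Section 4], on which their verification algorithms rest, consists of three translations.

- **I.** A formula of unary temporal logic (UTL) defines a disjoint union of exponentially many small Büchi automata, each unambiguous and deterministic in the limit.
- **II.** The same holds for the successor-free fragment $\mathrm{FO}^2[<]$, with automata of size polynomial in the formula and the alphabet. For full $\mathrm{FO}^2$ both bounds rise by one exponential.
- **III.** Formulas of $\mathrm{FO}^2[<]$ and $\mathrm{FO}^2$ have deterministic parity automata with doubly exponentially many states and exponentially many priorities.

The precise statements are Theorems 4.4, 4.6 and 4.7 below. Remark 4.5 explains how the depth parameter in the original statement of Translation I must be read.

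In [BLW13] each translation has its own proof. The first analyses a tableau automaton, and reaches $\mathrm{FO}^2$ through the translation into UTL of Etessami, Vardi and Wilke [EVW02]. The second uses another automaton and extends a theorem of Weis [Wei11], quoted without proof, to infinite words. The third develops quantifier-rank types, with lemmas on collapsing, composition, representatives and tails. Weis's theorem is itself substantial. Its proof [Wei11, Lemma 2.1.10], later adapted to trees [BBLW13, CKM13], uses a negation normal form and a combinatorial count of left and right interval boundaries.

We make two simplifications. First, to count the combinations of truth values of several formulas, we set the largest formula aside: however often it changes value, it can at most double the count. This reduces the polynomial bound to a short induction, valid directly on infinite words. Second, we use a single graph in which each word labels exactly one good path. Restricting the graph gives Translations I and II. Deleting and repeating its loops gives Translation III, so quantifier-rank types are not needed.

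Several ingredients are inherited. Counting changes of truth value one letter at a time, using left and right witnesses, is Weis's idea. Treating the largest child separately is familiar from heavy-path arguments [ST83], though we have not seen it used here. Our graph is a pared-down form of the second automaton of [BLW13], in the tableau tradition of [VW86]. We also follow [BLW13] in splitting the graph along paths, buffering the input, and pairing a short prefix with a last appearance record [GH82]. The case split in Lemma 3.2 comes from [EVW02], and cutting at first and last occurrences is standard [EVW02, WI09]. Our chains are relatives of unambiguous monomials [Sch76, DK09].

**Organization:** Section 2 fixes definitions. Section 3 counts types and removes the successor relation. Section 4 proves the path lemma and the three translations.

## 2. Logic and Automata

Let $\mathcal P$ be a finite set of unary predicates and $\Sigma\subseteq 2^{\mathcal P}$ an alphabet. We exclude the trivial case $|\Sigma|\le1$. Formulas are interpreted on words $u=u_0u_1\ldots\in\Sigma^\omega$, and $L(\varphi)$ is the set of words satisfying $\varphi$ at position $0$.

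UTL formulas are built from predicates using $\neg$, $\wedge$, $\bigcirc$ (next), $\ominus$ (previous, false at position $0$), $\Diamond$ (now or later) and $\Diamond^-$ (now or earlier).

$\mathrm{FO}^2$ formulas use the variables $x,y$, unary atoms, the binary atoms $<$, $=$, $\mathrm{suc}$, and $\neg,\wedge,\exists$. The fragment $\mathrm{FO}^2[<]$ omits $\mathrm{suc}$. Over other alphabets, a unary atom is a test on the current letter. We always take a first-order input $\varphi$ to be a sentence beginning with $\exists$. This is achieved by passing to $\exists x\,(\varphi(x)\wedge\neg\exists y\;y<x)$, which adds a constant to the length and the quantifier depth.

**Types.** A subformula is *quantified* if it begins with $\exists$. It has at most one free variable, so we regard it as a property of positions. By symmetry we write it as $\psi=\exists y\,\theta(x,y)$. Its *children* are the maximal quantified subformulas of $\theta$. Different occurrences of a subformula are treated as distinct.

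The *$\psi$-type* of a position consists of its letter and the truth values there of all children of $\psi$. Since $\theta$ is a Boolean combination of atoms and children, in $\mathrm{FO}^2[<]$ we have:

$(*)$ The truth of $\theta(i,j)$ depends only on the $\psi$-types of $i$ and $j$ and on their relative order.

If $\theta(i,j)$ holds, we call $j$ a *witness* for $i$.

**Automata.** Letters label transitions. A Büchi automaton is *unambiguous* if no word has two accepting runs. It is *deterministic in the limit* if every state reachable from an accepting state has at most one successor per letter. Moving labels to states preserves both properties and multiplies the size by $|\Sigma|$. A parity automaton accepts when the largest priority seen infinitely often is even.

A *decomposition* of $L$ is a family of Büchi automata, each unambiguous and deterministic in the limit, whose languages are pairwise disjoint and have union $L$. A decomposition of $L(\varphi)$ is *effective* if its members have indices that can be recognised, and converted into the automata, in time polynomial in $|\varphi|$, $|\Sigma|$ and the stated bound on the number of states. A non-deterministic machine can then construct any member in that time.

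**Windows.** Let $\Sigma_n$ be the alphabet of non-empty words over $\Sigma$ of length at most $n+1$. For $u\in\Sigma^\omega$ define $\hat u\in\Sigma_n^\omega$ by
$$\hat u_i=u_{\max(0,i-n)}\ldots u_i .$$
For each $d\le n$, the letter $\hat u_i$ shows whether $i\ge d$ and, if so, shows $u_{i-d}$.

An automaton over $\Sigma_n$ can be run on $\hat u$ while reading $u$, by keeping the last $n$ letters in a buffer. This multiplies the number of states by less than $2|\Sigma|^n$. The buffer is deterministic and runs correspond bijectively. Hence buffering takes decompositions to decompositions, and deterministic parity automata to deterministic parity automata with the same priorities.

## 3. $\mathrm{FO}^2$ model theory

We begin with the bound that replaces Weis's theorem.

**Proposition 3.1 (Few types).** *Let $\psi$ be a quantified $\mathrm{FO}^2[<]$ formula with $q$ quantifiers. Fix a word $u$ and a letter $a$. Let $M(\psi)$ be the number of pairs $(\chi,t)$ such that $\chi$ is a quantified subformula of $\psi$, possibly $\psi$ itself, and $t$ is the $\chi$-type of some $a$-position of $u$. Then $M(\psi)\le 2q^3$.*

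*Proof.* Let $N(\psi)$ be the number of $\psi$-types of $a$-positions. Let $c(\psi)$ be the number of times $\psi$ changes truth value along the sequence of $a$-positions. Let the children $\psi_1,\dots,\psi_r$ have $q_1\ge\dots\ge q_r$ quantifiers. Then
$$q=1+\sum_j q_j,\qquad M(\psi)=N(\psi)+\sum_j M(\psi_j).$$

Suppose that $i<i'<i''$ have the same $\psi$-type and that $\psi$ holds at $i'$. By $(*)$, a witness to the right of $i'$ also serves $i$, and a witness to its left also serves $i''$. If $i'$ is its own witness, then so is $i$. Thus $\psi$ holds at $i$ or at $i''$. Along the positions of one type the pattern false, true, false is therefore impossible, so $\psi$ changes value at most twice.

Two consecutive $a$-positions either have the same type or disagree on some child. Hence
$$c(\psi)\le 2N(\psi)+\sum_j c(\psi_j).\tag{1}$$
By induction, $c(\psi)\le 2M(\psi)$.

Now set $\psi_1$ aside. The changes of the other children cut the $a$-positions into at most $1+\sum_{j\ge2}c(\psi_j)$ blocks. Within a block only $\psi_1$ can vary, so at most two types occur. Hence
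$$N(\psi)\le 2\Big(1+\sum_{j\ge2}c(\psi_j)\Big)\le 2+4\sum_{j\ge2}M(\psi_j).\tag{2}$$

If $r=0$ then $M(\psi)\le1$. Otherwise, by induction,
$$M(\psi)\le 2+M(\psi_1)+5\sum_{j\ge2}M(\psi_j)\le 2\Big(1+q_1^3+5\sum_{j\ge2}q_j^3\Big)\le 2q^3.$$
The last step repeatedly uses $(s+t)^3\ge s^3+7t^3$ for $s\ge t\ge0$. ∎

The next lemma lets us ignore the successor relation.

**Lemma 3.2.** *From an $\mathrm{FO}^2$ sentence $\varphi$ of quantifier depth $k$ one can compute an $\mathrm{FO}^2[<]$ sentence $\varphi'$ over $\Sigma_{2k}$, of depth $k+1$ and length $O(5^k|\varphi|)$, such that $u\models\varphi$ iff $\hat u\models\varphi'$.*

*Proof.* Let $\psi$ be a unary atom or quantified subformula, of depth $j$, and let $j\le d\le 2k-j$. We construct $\psi^d$ such that, for all $i\ge d$,
$$(\hat u,i)\models\psi^d\iff(u,i-d)\models\psi .$$
For an atom this is a test on the window. So is the condition $[y\ge d]$.

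Let $\psi=\exists y\,\theta$. For $\delta\in\{-2,\dots,2\}$ put $d_\delta=d-\operatorname{sgn}\delta$. Let $o_\delta$ be $y<x$ if $\delta=-2$, be $x<y$ if $\delta=2$, and be $x=y$ otherwise. View $\theta$ as a Boolean combination of atoms and children, and obtain $\theta_\delta$ by replacing

- each binary atom by its truth value when $y=x+\delta$;
- each unary atom or child $\chi(x)$ by $\chi^d(x)$, and each $\chi(y)$ by $\chi^{d_\delta}(y)$.

Define
$$\psi^d=\bigvee_{\delta=-2}^{2}\exists y\,\big(o_\delta\wedge[y\ge d_\delta]\wedge\theta_\delta\big).$$
Here $x$ and $y$ stand for the positions $X=x-d$ and $Y=y-d_\delta$ of $u$. The five disjuncts cover exactly the cases $Y\le X-2$, $Y=X-1$, $Y=X$, $Y=X+1$ and $Y\ge X+2$. The binary atoms are constant in each case, so $\psi^d$ is correct.

Finally take $\varphi'=\exists x\,([x\ge k]\wedge\varphi^k(x))$. Each symbol of $\varphi$ is copied at most $5^k$ times, with constant overhead. ∎

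## 4. Translations

### 4.1. The common construction

For both logics, what holds at a position will be determined by the letter there and by simpler facts holding before and after it. We isolate this property.

**Definition 4.1.** An *event system* over an alphabet $\Gamma$ consists of a finite set $E$ of *events*, each with a *rank* in $\mathbb N$, a *goal* $g\in E$, and a *rule*
$$F:\Gamma\times2^E\times2^E\to2^E .$$
Whether $e\in F(a,S,T)$ may depend only on $a$ and on the members of $S$ and of $T$ of smaller rank than $e$.

For $u\in\Gamma^\omega$ consider the equations
$$\lambda_i=F(u_i,\lambda_{<i},\lambda_{>i})\qquad(i\in\mathbb N),\tag{3}$$
where $\lambda_{<i}=\bigcup_{j<i}\lambda_j$, and similarly for other subscripts. They have exactly one solution, since they determine the events of rank $0$, then those of rank $1$, and so on. An event *occurs at* $i$ if it lies in $\lambda_i$. The *language* of the system is the set of words in which $g$ occurs.

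Form a graph whose states are the pairs $(S,T)$ of subsets of $E$. There is a transition $(S,T)\xrightarrow{a}(S',T')$ when
$$S'=S\cup\mu\quad\text{and}\quad T=\mu\cup T',\qquad\text{where }\mu=F(a,S,T').$$
We call $\mu$ the *output* of the transition. Along a path $S$ grows and $T$ shrinks, so an infinite path eventually stays in one last state. The path is *good* if it starts with $S=\emptyset$ and outputs every event of its last $T$ infinitely often.

**Lemma 4.2 (Path lemma).** *Each word labels exactly one good path, namely $(\lambda_{<i},\lambda_{\ge i})_{i\in\mathbb N}$. In particular, the word is in the language iff the first state $(\emptyset,T)$ of this path has $g\in T$.*

*Proof.* The stated path is good, because its last $T$ consists of the events that occur infinitely often.

Conversely, let $(S_i,T_i)_i$ be a good path with outputs $\mu_i$. The transitions give $S_i=\mu_{<i}$ and $T_i\supseteq\mu_{\ge i}$. An event of $T_i$ either leaves $T$ at some step, and is output at that step, or stays forever, and is output infinitely often. So $T_i=\mu_{\ge i}$. Thus $\mu$ solves (3), and $\mu=\lambda$. ∎

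**Proposition 4.3.** *Suppose that at most $m\ge1$ distinct events occur in any one word. Then the language has a decomposition into at most $(|E|(2m+1)^2)^m$ automata with at most $3m+1$ states each. Each automaton is built from its index using $O(m|\Gamma|)$ evaluations of $F$ on sets of size at most $m$.*

*Proof.* The indices are the *chains*: sequences $\pi$ of distinct states $(S_0,T_0),\dots,(S_h,T_h)$ with
$$\emptyset=S_0\subseteq\dots\subseteq S_h\subseteq T_0,\qquad T_0\supseteq\dots\supseteq T_h,\qquad g\in T_0,\qquad |T_0|\le m.$$
Clearly $h\le2m$. A chain is specified by listing the events of $T_0$ and saying at which step, if any, each enters $S$ and leaves $T$. This gives the bound on their number.

The automaton $A_\pi$ starts in the first state of $\pi$. It keeps the loops at the states of $\pi$ and the transitions from each state to the next. To check goodness, write $T_h=\{e_0,\dots,e_{r-1}\}$ and equip the last state with a counter in $\{0,\dots,r\}$, initially $0$. The counter advances from $j<r$ when a loop outputs $e_j$, and returns from $r$ to $0$ on any loop. The value $r$ is accepting.

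Then $A_\pi$ has at most $2m+(m+1)$ states and is deterministic in the limit. Its accepting runs correspond bijectively to the good paths whose sequence of distinct states is $\pi$. By Lemma 4.2, a word of the language has exactly one accepting run in the whole family, and any other word has none. ∎

### 4.2. Translation I: From UTL to Büchi automata

The *offset* of a subformula of a UTL formula is the number of $\bigcirc$ above it minus the number of $\ominus$ above it. The *span* of the formula is its largest offset minus its smallest. The span is at most the nesting depth of $\bigcirc$ plus that of $\ominus$.

**Theorem 4.4.** *Let $\varphi$ be a UTL formula of span $n$. Then $L(\varphi)$ has an effective decomposition into at most $2^{|\varphi|^2}$ automata. Each has $O(|\varphi||\Sigma|^n)$ states, or $O(|\varphi||\Sigma|^{n+1})$ if labels are placed on states.*

*Proof.* Let $d(\psi)\in\{0,\dots,n\}$ be the largest offset minus the offset of $\psi$. We make each subformula $\psi$ an event over $\Sigma_n$, ranked by its height. It is to occur at position $i$ of $\hat u$ exactly when $i\ge d(\psi)$ and $(u,i-d(\psi))\models\psi$.

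By the semantics of UTL, this holds iff $i\ge d(\psi)$ and the following condition is met.

| $\psi$ | condition |
|---|---|
| $P$ | $P\in u_{i-d(\psi)}$ |
| $\neg\chi$ | $\chi\notin\lambda_i$ |
| $\chi\wedge\chi'$ | $\chi,\chi'\in\lambda_i$ |
| $\bigcirc\chi$ or $\ominus\chi$ | $\chi\in\lambda_i$ |
| $\Diamond\chi$ | $\chi\in\lambda_i\cup\lambda_{>i}$ |
| $\Diamond^-\chi$ | $\chi\in\lambda_{<i}\cup\lambda_i$ |

Evaluated bottom-up, the table is a rule $F$. Add an event $b$ of rank $0$ that occurs iff $i\ge d(\varphi)$. Add a goal of highest rank that occurs iff $\varphi\in\lambda_i$ and $b\notin\lambda_{<i}$. The goal occurs in $\hat u$ iff $(u,0)\models\varphi$.

Apply Proposition 4.3 with $m=|E|\le|\varphi|+2$, and add the buffer. This gives $2^{O(|\varphi|\log(|\varphi|+1))}$ automata of the required size. Their number is at most $2^{|\varphi|^2}$ unless $|\varphi|$ is below an absolute constant. In that case take their disjoint union as a single automaton. ∎

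**Remark 4.5.** In [BLW13], $n$ is called the operator depth with respect to $\bigcirc$ and $\ominus$. Theorem 4.4 gives the bound stated there if the two depths are added. If $n$ is instead the largest number of these operators on a branch, the span can be $2n$, and the bound $O(|\varphi||\Sigma|^{n+1})$ is false.

To see this, take $\Sigma=2^{\{P_1,P_2,Q\}}$ and
$$\varphi=\neg\Diamond\Big(Q\wedge\neg\bigwedge_{j=1,2}(\bigcirc^nP_j\leftrightarrow\ominus^nP_j)\Big).$$
Concatenate the blocks $ww$ for all $16^n$ words $w$ of length $2n$ over $2^{\{P_1,P_2\}}$. Add $Q$ to the middle $2n$ positions of each block, and append $\emptyset^\omega$. This word satisfies $\varphi$. An accepting run on it must be in distinct states at the midpoints of the blocks, since otherwise we could splice two blocks together and accept a word violating $\varphi$. So some automaton has at least $16^n$ states, which is not $O(n8^{n+1})$.

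### 4.3. Translation II: From $\mathrm{FO}^2[<]$ and $\mathrm{FO}^2$ to Büchi automata

**Theorem 4.6.**

1. *For $\varphi\in\mathrm{FO}^2[<]$, the language $L(\varphi)$ has an effective decomposition into $2^{\mathrm{poly}(|\varphi|,|\Sigma|)}$ automata with $O(|\Sigma||\varphi|^3)$ states each.*
2. *For $\varphi\in\mathrm{FO}^2$, it has an effective decomposition into $2^{2^{\mathrm{poly}(|\varphi|)}}$ automata with $2^{\mathrm{poly}(|\varphi|)}$ states each.*

*Proof.* Let $k$ be the quantifier depth of $\varphi$.

(1) Take an event $(\psi,t)$ for each quantified subformula $\psi$ and each possible $\psi$-type $t$. It is to occur at the positions of $\psi$-type $t$, and its rank is the depth of $\psi$ minus one. Add a goal $g$ of rank $k$.

The rule $F(a,S,T)$ treats the subformulas $\psi=\exists y\,\theta$ bottom-up. The letter $a$ and the truth values already assigned to the children form a type $t$, and the rule outputs $(\psi,t)$. It declares $\psi$ true iff, with $x$ of type $t$, the formula $\theta$ holds in one of these situations:

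- $y=x$;
- $y<x$ and $y$ has a type $t'$ with $(\psi,t')\in S$;
- $y>x$ and $y$ has a type $t'$ with $(\psi,t')\in T$.

It outputs $g$ iff it declares $\varphi$ true. All this takes polynomial time.

By $(*)$ the intended occurrences solve (3), so the language of the system is $L(\varphi)$. We have $|E|\le|\varphi||\Sigma|2^{|\varphi|}+1$. By Proposition 3.1, at most $m=2|\Sigma||\varphi|^3+1$ events occur in any word. Apply Proposition 4.3.

(2) Predicates absent from $\varphi$ can be ignored, so assume $|\Sigma|\le2^{|\varphi|}$. Apply (1) to the sentence $\varphi'$ of Lemma 3.2 and add the buffer. The length of $\varphi'$, its alphabet and the buffer all have size $2^{O(|\varphi|^2)}$. ∎

### 4.4. Translation III: From $\mathrm{FO}^2[<]$ and $\mathrm{FO}^2$ to parity automata

**Theorem 4.7.** *Let $\varphi$ have quantifier depth $k\ge1$.*

1. *If $\varphi\in\mathrm{FO}^2[<]$, then $L(\varphi)$ has a deterministic parity automaton with $2^{|\Sigma|^{O(k)}}$ states and $2|\Sigma|$ priorities, computable in time $|\varphi|^{O(1)}2^{|\Sigma|^{O(k)}}$.*
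2. *If $\varphi\in\mathrm{FO}^2$, it has one with $2^{|\Sigma|^{O(k^2)}}$ states and $|\Sigma|^{O(k)}$ priorities.*

Substituting $|\Sigma|\le2^{|\mathcal P|}$ gives the bounds of [BLW13].

Part (2) follows from part (1), Lemma 3.2 and buffering, since $|\Sigma_{2k}|=|\Sigma|^{O(k)}$. For part (1), write $L=L(\varphi)$ and use the event system of Theorem 4.6(1), whose ranks are at most $k$. We first show how to locate a loop of the good path from the letters alone.

**Lemma 4.8.** *Let $I_0\supseteq\dots\supseteq I_{k+1}$ be intervals of positions of $u$. Suppose that for all $j\le k$ and $i\in I_{j+1}$, the letter $u_i$ appears in $I_j$ both before and after $i$. Then the good path of $u$ takes a loop at every position of $I_{k+1}$.*

*Proof.* We show by induction that no event of rank less than $j$ has its first or last occurrence in $I_j$. This is vacuous for $j=0$.

If it holds for $j$, then neither $\lambda_{<i}$ nor $\lambda_{>i}$ changes on ranks less than $j$ as $i$ ranges over $I_j$. So within $I_j$, whether an event of rank at most $j$ occurs depends only on the letter. If such an event occurs at $i\in I_{j+1}$, it therefore also occurs before and after $i$. This completes the induction.

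For $i\in I_{k+1}$ we obtain $\lambda_i\subseteq\lambda_{<i}\cap\lambda_{>i}$, so the transition at $i$ is a loop. ∎

Call finite words $p,s$ *equivalent* if $pv\in L\iff sv\in L$ for all $v\in\Sigma^\omega$. Put $R=(2|\Sigma|+1)^{k+1}$.

**Lemma 4.9.**

1. *In any word $s$ of length $R$ one can find, in time polynomial in $R$, a position whose deletion leaves an equivalent word.*
2. *Let $B$ be the set of letters appearing infinitely often in $u$. For every sufficiently long prefix $p$ of $u$ and every list $w$ of the letters of $B$, we have $u\in L\iff pw^\omega\in L$.*

*Proof.* (1) Let $I_0$ consist of all positions of $s$. Given $I_j$, remove the first and last appearance in $I_j$ of each letter, and let $I_{j+1}$ be a longest remaining interval. At most $2|\Sigma|$ positions are removed and at most $2|\Sigma|+1$ intervals remain. By induction $|I_j|\ge(2|\Sigma|+1)^{k+1-j}$, so we can choose $i\in I_{k+1}$.

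For every $v$, the good path of $sv$ takes a loop at $i$, by Lemma 4.8. Deleting this loop leaves a good path with the same first state. Apply Lemma 4.2.

(2) Suppose that the good path of $u$ has reached its last state $(S,T)$ after $p$. Every letter of $B$ labels a loop there, and these loops together output all of $T$. So $pw^\omega$ has a good path with the same first state. Apply Lemma 4.2 again. ∎

*Proof of Theorem 4.7(1).* A state is a triple $(s,\ell,h)$, where $s$ is a word of length less than $R$, $\ell$ is an ordering of $\Sigma$, and $1\le h\le|\Sigma|$. There are $2^{|\Sigma|^{O(k)}}$ states. Initially $s$ is empty and $\ell,h$ are fixed arbitrarily.

On reading $a$, the automaton appends $a$ to $s$ and, if the length reaches $R$, shortens the result by Lemma 4.9(1). Thus $s$ is always equivalent to the prefix read. It also sets $h$ to the place of $a$ in $\ell$, and then moves $a$ to the front. The priority of $(s,\ell,h)$ is
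$$\begin{cases}2h&\text{if }s(\ell_1\ldots\ell_h)^\omega\in L,\\ 2h+1&\text{otherwise.}\end{cases}$$

Let $B$ be the set of letters appearing infinitely often in the input $u$. Eventually the first $|B|$ entries of $\ell$ list $B$, and $h\le|B|$. Moreover $h=|B|$ infinitely often, since the letter in that place stays there until it is read. By Lemma 4.9(2), at all sufficiently late such moments the priority is $2|B|$ if $u\in L$ and $2|B|+1$ otherwise. So the automaton accepts $L$.

To compute the priorities we must evaluate $\varphi$ on words $sw^\omega$. Apply Lemma 4.8 with $I_j$ the set of positions after the prefix $sw^j$. The good path is constant after $sw^{k+1}$, so from there on the truth value of each quantified subformula depends only on the letter. We can therefore tabulate these values bottom-up at the positions of $sw^{k+2}$, seeking witnesses only within $sw^{k+3}$. This takes time polynomial in $|\varphi|$ and $R$ for each state. ∎

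## 5. Conclusions

All three translations follow from the uniqueness of the good path. The number of events that occur in one word controls the size of the Büchi automata, and the number of ranks controls the size of the parity automaton. For $\mathrm{FO}^2[<]$ the former is polynomial because the largest child of a quantifier contributes only one bit to a type.
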